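\documentclass[11pt]{amsart}

\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\dl}{\Delta}
\newcommand{\dlst}{\Delta^*}
\newcommand{\gF}{{\mathcal F}}
\newcommand{\go}{{\mathcal O}}
\newcommand{\gext}{{\mathcal E}xt}
\newcommand{\pn}{{\bf P}^{n-1}}
\newcommand{\gp}{{\mathfrak p}}
\newcommand{\tL}{\tilde{L}}
\newcommand{\tK}{\tilde{K}}
\newcommand{\tN}{\tilde{N}}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\depth}{depth}

\begin{document}

\title[Simplicial complexes and a Koszul complex]
{Cohen-Macaulay simplicial complexes and coherent sheaves
via a Koszul complex}
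\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fl{\o}ystad and Vatne proved that the BGG complex of a simplicial complex
$\dl$ has a single cohomology sheaf if and only if the Alexander dual $\dlst$
is Cohen-Macaulay. They also determined when this sheaf is locally
Cohen-Macaulay, and when it lies in a hyperplane.

We give a short proof of all three statements, based on the Koszul complex on
$x_1y_1,\ldots,x_ny_n$ and two explicit cycles. It uses no simplicial
homology, no local cohomology and no resolutions over the exterior algebra.
\end{abstract}

\maketitle

\section*{Introduction}

The faces of a simplicial complex $\dl$ on $[n]=\{1,\ldots,n\}$ span a
subcomplex of the Koszul complex on $n$ variables. Its sheafification on
$\pn$ is the complex which the Bernstein-Gel'fand-Gel'fand (BGG)
correspondence attaches to $\dl$. The main theorem of Fl{\o}ystad and Vatne
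\cite[Thm.~2.1]{FV} says that it has at most one non-zero cohomology sheaf
$\gF$ precisely when the Alexander dual $\dlst$ is Cohen-Macaulay. Moreover
$\gF$ is then locally Cohen-Macaulay of pure dimension precisely when $\dl$ is
Cohen-Macaulay too, and it lies in a hyperplane precisely when $\dl$ is a
cone. In this paper we derive the theorem directly from the definitions and
textbook facts on regular sequences and depth.

The difficulty lies in the first statement, and we know three earlier ways
to it. The proof in \cite{FV} combines the Eagon-Reiner theorem \cite{ER}, the
comparison of resolutions over the symmetric and exterior algebras in
\cite{AAH}, and the theory of Tate resolutions \cite{EFS}. Later
Fl{\o}ystad \cite{Fl1}, \cite{Fl2}, \cite{Fl3} described the multigraded parts
of the cohomology by restrictions and links. This turns the statement into
Reisner's criterion \cite{Re}, or a related criterion of Hochster, and the
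work is then done by the proof of that criterion. Finally Yanagawa
\cite[Cor.~3.7]{Ya2}, see also \cite[Thm.~2.10]{Ya1}, has a version for all
squarefree modules. The proof in \cite{Ya2} goes through the multigraded
dualizing complex and the Alexander duality functor.

We need none of these results. The non-faces of $\dl$ span a complex with the
same cohomology sheaves, up to a shift. We observe that it is one graded part
of the Koszul complex on $x_1y_1,\ldots,x_ny_n$, with coefficients in the
Stanley-Reisner ring of $\dlst$ written in the variables $y_u$. Its homology is
therefore a $\Tor$, and vanishes above the projective dimension of that ring.
A last syzygy of the ring gives a non-zero class at the projective dimension,
and a smallest non-face gives one at the codimension. So there is a single
sheaf exactly when these two numbers agree, that is, when the ring is
Cohen-Macaulay.

The nearest construction we know is that of Brun and Fl{\o}ystad
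\cite[Section~2]{BF}, who obtain Yanagawa's functor by truncating the Koszul
complex on the squares of the variables. We have not seen the sequence
$x_uy_u$ used for this purpose. For the second statement we use a duality
which is already in \cite{FV}. The third comes from the cycles given by the
minimal non-faces.

Section 1 sets up the complexes and lists the facts we quote from commutative
algebra. In Section 2 we locate the lowest and the highest homology sheaf and
prove the theorem.

\section{The BGG complex and its dual}

We first fix notation. The material of this section is standard, and our
reference for commutative algebra is \cite{Ei}.

\subsection*{Simplicial complexes}

A simplicial complex $\dl$ on $[n]$ is a family of subsets of $[n]$, its
faces, which is closed under taking subsets. Write $\ov{G}$ for the complement
of $G\subseteq[n]$. The {\it Alexander dual} is
$\dlst=\{\ov{G} : G\notin\dl\}$, so $\dl^{**}=\dl$. We call $\dl$ a {\it cone}
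with apex $v$ if, for each $G$ not containing $v$, the sets $G$ and
$G\cup\{v\}$ are both faces or both non-faces. Taking complements, we see that
this is the same condition for $\dl$ and for $\dlst$.

Let $k$ be any field and $S=k[x_1,\ldots,x_n]$, and put
$x_G=\prod_{u\in G}x_u$. The complex $\dl$ is {\it Cohen-Macaulay} if its
Stanley-Reisner ring $S/(x_G : G\notin\dl)$ is, that is, if the depth of this
ring equals its dimension. The dimension is the largest cardinality of a face,
since the spectrum is the union of the coordinate subspaces given by the faces.

\subsection*{The complex of faces}

Let $K=S\otimes_k\wedge W$ be the Koszul complex on $x_1,\ldots,x_n$, where
$W$ is the space of linear forms. The exterior monomials $w_G$ with $|G|=i$
form a basis of $K_i=S(-i)\otimes_k\wedge^iW$, and
\begin{equation}\label{diff}
\partial w_G=\sum_{u\in G}\epsilon(u,G)\,x_u\,w_{G\setminus\{u\}},
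\qquad \epsilon(u,G)=(-1)^{|\{t\in G\,:\,t<u\}|}.
\end{equation}
For $\alpha\in K_i$ and $\beta\in K$ we have the Leibniz rule
\begin{equation}\label{leibniz}
\partial(\alpha\wedge\beta)=\partial\alpha\wedge\beta
+(-1)^i\alpha\wedge\partial\beta .
\end{equation}

The $w_G$ with $G\in\dl$ span a subspace $C_\dl$ of $\wedge W$, on which the
exterior algebra of $W^*$ acts by contraction. The BGG correspondence sends
$C_\dl$ to the subcomplex $L(C_\dl)=S\otimes_kC_\dl$ of $K$, and this
definition is all that we use of the correspondence. A tilde denotes
sheafification on $\pn=\operatorname{Proj}S$. We index complexes
homologically, with $H^{-i}=H_i$.

\begin{lemma}\label{cone}
If $\dl$ is a cone with apex $v$, then $x_v$ annihilates the homology of
$L(C_\dl)$.
\end{lemma}

\begin{proof}
Let $\beta$ be a cycle of $L(C_\dl)$. Then $w_{\{v\}}\wedge\beta$ lies in
$L(C_\dl)$, and by (\ref{leibniz}) its boundary is $x_v\beta$.
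\end{proof}

\subsection*{The complex of non-faces}

Let $N=K/L(C_\dl)$. It is free on the $w_G$ with $G\notin\dl$. The full
simplex is a cone with any vertex as apex, so $\tK$ is exact by Lemma
\ref{cone}. The long exact homology sequence then gives
\begin{equation}\label{shift}
H^{-i}\tL(C_\dl)\cong H_{i+1}(\tN).
\end{equation}

\subsection*{Duals}

The product $K_i\times K_{n-i}\to K_n\cong S(-n)$ is a perfect pairing, in
which the basis dual to the $w_G$ consists of the $\pm w_{\ov{G}}$. The
functionals on $K_i$ which vanish on the faces of $\dl$ are thus spanned by
the faces of $\dlst$, so
\begin{equation}\label{dual}
\Hom_S(N_i,S(-n))\cong L(C_{\dlst})_{n-i}.
\end{equation}
These isomorphisms commute with the differentials up to sign, because the left
side of (\ref{leibniz}) is zero for $\beta\in K_{n+1-i}$.

\subsection*{Regular sequences and depth}

We quote the following three facts. Here $M$ is a non-zero finitely generated
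module.

\begin{itemize}
\item[(F1)] The Koszul complex on a regular sequence is a free resolution of
the quotient by that sequence \cite[Cor.~17.5]{Ei}.

\item[(F2)] (Auslander-Buchsbaum.) Over a regular local ring of dimension $m$,
the projective dimension of $M$ is $m-\depth M$. The same holds for graded
modules over a polynomial ring in $m$ variables
\cite[Thm.~19.9, Ex.~19.8]{Ei}.

\item[(F3)] Over a regular local ring $O$ of dimension $m$, the least $j$ with
$\Ext^j_O(M,O)\neq0$ is $m-\dim M$ \cite[Prop.~18.4]{Ei}. The greatest is the
projective dimension, which is $m-\depth M$.
\end{itemize}

A coherent sheaf $\gF$ on $\pn$ is {\it locally Cohen-Macaulay of pure
dimension} if there is an $r$ such that $\depth\gF_\xi=\dim\gF_\xi=r$ for all
closed points $\xi$ of its support. By (F3), applied at these points, this
holds if and only if at most one of the sheaves $\gext^j(\gF,\go(-n))$ is
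non-zero.

\section{Simplicial complexes with one cohomology sheaf}

We assume that $\dl$ has at least one face and at least one non-face. The two
remaining complexes are dealt with in Remark \ref{trivial}. Let $c$ be the
largest integer such that every subset of $[n]$ with at most $c$ elements is a
face. A smallest non-face then has $c+1\geq1$ elements, and $N_i=0$ for
$i\leq c$.

\subsection*{The lowest homology sheaf}

For $R\subseteq[n]$ let $\gp_R=(x_u : u\notin R)$. It defines the linear space
$\Lambda_R\subseteq\pn$ spanned by the coordinate points indexed by $R$. If a
finitely generated graded $S$-module has an element whose annihilator is
contained in $\gp_R$, then the support of its sheaf contains $\Lambda_R$. In
particular the sheaf is then non-zero, provided $R\neq\emptyset$.

\begin{lemma}\label{low}
If $R$ is a minimal non-face of $\dl$, the support of $H_{|R|}(\tN)$ contains
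$\Lambda_R$. In particular $H_{c+1}(\tN)\neq0$.
\end{lemma}

\begin{proof}
The proper subsets of $R$ are faces, so $w_R$ is a cycle of $N$. By
(\ref{diff}) the coefficient of $w_R$ in any boundary lies in $\gp_R$. Hence
the annihilator of the class of $w_R$ is contained in $\gp_R$.
\end{proof}

\subsection*{The highest homology sheaf}

Take a second polynomial ring $T=k[y_1,\ldots,y_n]$, and let
$A=T/(y_G : G\notin\dlst)$ be the Stanley-Reisner ring of $\dlst$. Thus
$y_{\ov{G}}$ is non-zero in $A$ if and only if $G\notin\dl$, and
$\dim A=n-c-1$. We grade $T$ by ${\bf Z}^n$, and identify a subset of $[n]$
with its characteristic vector. Let
\[ P\,:\quad 0\to P_p\xrightarrow{\,d\,}\cdots\xrightarrow{\,d\,}P_1
\xrightarrow{\,d\,}P_0=T \]
be the minimal multigraded free resolution of $A$. Here $p\geq1$ is the
projective dimension.

Recall that the basis elements of $P$ have squarefree multidegrees. Indeed,
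this is clear for $P_0$ and $P_1$. Suppose it holds for $P_i$, where $i\geq1$.
A homogeneous cycle of $P_i$ whose multidegree has $u$'th coordinate at least
$2$ is then of the form $y_uz$. Since $P_{i-1}$ is free, $z$ is also a cycle.
So $y_uz$ is not a minimal generator of the cycles, and the claim holds for
$P_{i+1}$.

\begin{proposition}\label{high}
We have $H_i(\tN)=0$ for $i>p$, and $H_p(\tN)\neq0$.
\end{proposition}

\begin{proof}
Give the $x_u$ multidegree zero, and let
\[ B=S[y_1,\ldots,y_n]/(x_1y_1,\ldots,x_ny_n). \]
Let $K'$ be the Koszul complex on the $x_uy_u$, with basis elements $w'_G$ of
multidegree $G$. Monomials in disjoint sets of variables form a regular
sequence, so $K'$ is a resolution of $B$ by (F1). Its terms are free over $T$.
The part of $A\otimes_TK'$ of multidegree $[n]$ is the free $S$-module on the
elements $y_{\ov{G}}\,w'_G$ with $G\notin\dl$, and its differential is
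\[ y_{\ov{G}}\,w'_G\;\longmapsto\;\sum_{u\in G}\epsilon(u,G)\,x_u\cdot
y_{\ov{G\setminus\{u\}}}\,w'_{G\setminus\{u\}}. \]
By (\ref{diff}) this part is the complex $N$. Computing $\Tor$ from either of
its arguments, we get isomorphisms of $S$-modules
\begin{equation}\label{tor}
H_i(N)\cong\Tor_i^T(A,B)_{[n]}\cong H_i(P\otimes_TB)_{[n]}.
\end{equation}
The right side is zero for $i>p$.

Now let $g$ be a basis element of $P_p$, of multidegree $R$. Since $P$ is
minimal, $dg$ is non-zero, and its coefficients are scalar multiples of
non-constant monomials dividing $y_R$. Hence $R\neq\emptyset$, and in $B$ all
these coefficients are annihilated by $x_R$. Therefore
\[ g\otimes x_R\,y_{\ov{R}}\;\in\;P_p\otimes_TB \]
is a cycle, of multidegree $[n]$. There are no boundaries in $P_p\otimes_TB$,
so the annihilator in $S$ of its class is that of the monomial
$x_R\,y_{\ov{R}}\in B$. This is $\gp_R$, and so $H_p(\tN)\neq0$.
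\end{proof}

\subsection*{Main theorem}

\begin{theorem}[Fl{\o}ystad and Vatne]\label{main}
Let $\dl$ be a simplicial complex on $[n]$.
\begin{itemize}
\item[a)] The dual $\dlst$ is Cohen-Macaulay if and only if at most one
cohomology sheaf of $\tL(C_\dl)$ is non-zero. This sheaf is then
$\gF=H^{-c}\tL(C_\dl)$.
\end{itemize}
Suppose these conditions hold.
\begin{itemize}
\item[b)] The complex $\dl$ is also Cohen-Macaulay if and only if $\gF$ is
locally Cohen-Macaulay of pure dimension.

\item[c)] The complex $\dl$, or equivalently $\dlst$, is a cone if and only if
some hyperplane contains the support of $\gF$. The support may be taken either
as a set or as a scheme.
\end{itemize}
\end{theorem}

\begin{proof}
a) By Lemma \ref{low} and Proposition \ref{high}, the lowest non-zero homology
sheaf of $\tN$ is in degree $c+1$ and the highest is in degree $p$. So there is
only one if and only if $p=c+1$. We have $\dim A=n-c-1$, and $\depth A=n-p$ by
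(F2), so this says that $A$ is Cohen-Macaulay. Now apply (\ref{shift}).

b) The complex $\tN$ is zero below degree $c+1$, and its only homology is
$\gF$, in that degree. It is thus a locally free resolution of $\gF$. By
(\ref{dual}) we get, for all integers $j$,
\[ \gext^j(\gF,\go(-n))\cong H^{j+c+1-n}\tL(C_{\dlst}). \]
So $\gF$ is locally Cohen-Macaulay of pure dimension if and only if at most
one cohomology sheaf of $\tL(C_{\dlst})$ is non-zero. By a) applied to $\dlst$,
this means that $\dl^{**}=\dl$ is Cohen-Macaulay.

c) If $\dl$ is a cone with apex $v$, then by Lemma \ref{cone} the support of
$\gF$ is a subscheme of the hyperplane $x_v=0$. Suppose $\dl$ is not a cone.
For each $v\in[n]$ there is then a face $G$ such that $G\cup\{v\}$ is a
non-face, and a minimal non-face inside $G\cup\{v\}$ must contain $v$. Since
$\gF$ is the only homology sheaf of $\tN$, Lemma \ref{low} shows that its
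support contains all $n$ coordinate points. These do not lie in a hyperplane.
\end{proof}

\begin{remark}\label{trivial}
The complex with no faces and the full simplex are Alexander duals, and both
are cones. Their Stanley-Reisner rings are $0$ and $S$, and $\tL(C_\dl)$ is
exact for both. So the theorem holds for them too, with the usual convention
that the zero ring and the zero sheaf are Cohen-Macaulay.
\end{remark}

\begin{remark}
Our contribution is the proof of Proposition \ref{high}. Its statement, for
the modules $H_i(N)$, follows from \cite[Cor.~3.7]{Ya2}, and by Hochster's
formula it amounts to Terai's theorem on regularity and projective dimension,
see \cite[Cor.~2.9]{BCP}. The cycle we use is modelled on the classical proof
of (F2), where a last syzygy is multiplied by a socle element. Lemma \ref{low}
is a special case of the description of supports in \cite[Section~3]{Fl1}. The
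resolution and the $\gext$ formula in b) occur in \cite[Prop.~2.4 and the proof
of Prop.~3.1]{FV}, where they come after the theorem.
\end{remark}

\begin{example}
The part of $T(-R)\otimes_TB$ of multidegree $[n]$ is $S/\gp_R$, and
(\ref{tor}) respects the degree in the $x_u$. So the homology of $\tN$ is
found by replacing each summand $T(-R)$ of $P$ by $\go_{\Lambda_R}$, and each
monomial in the differentials by a restriction map.

Let $n=3$ and let $\dl$ be three points, so that $\dlst=\dl$ and $c=1$. The
complex $\tL(C_\dl)$ is $\go(-1)^3\to\go$, whence $\gF=\Omega^1_{{\bf P}^2}$.
The ideal $(y_1y_2,y_1y_3,y_2y_3)$ has two syzygies, both of multidegree $[3]$.
We obtain an exact sequence
\[ 0\to\Omega^1_{{\bf P}^2}\to\go_{{\bf P}^2}^{\,2}\to
\go_{\Lambda_{\{1,2\}}}\oplus\go_{\Lambda_{\{1,3\}}}\oplus
\go_{\Lambda_{\{2,3\}}}\to0. \]
The cycle in Proposition \ref{high} is here $x_1x_2x_3$ times a basis element
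of the middle term, which indeed vanishes on the three lines.
\end{example}

\end{document}
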